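# The optimal E(s²) of supersaturated designs, and the sharpness of Plotkin's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum of E(s²) over two-level supersaturated designs with N runs and m factors, for every even N and every m with CN ≤ m ≤ M − CN. Here M is the largest possible number of factors and C is an absolute constant. In particular, the Nguyen–Tang–Wu bound is attained at all but a bounded number of the eligible multiples of N − 1. This answers a question of Bulutoglu and Cheng up to those exceptions, one of which is the Hadamard conjecture. We also prove, without the Hadamard conjecture, that Plotkin's bound for binary codes of length n and distance d is attained whenever 2d − n exceeds an absolute constant.

## 1. Introduction

Throughout, N is even. A vector in {±1}^N is *balanced* if its entries sum to zero. A *class* is a pair {x, −x} of balanced vectors. The number of classes is
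$$M=M_N=\tfrac12\binom N{N/2}.$$
A *design* is an N × m matrix X with balanced columns. It is *simple* if its columns lie in distinct classes. For m ≥ N, the problem of Booth and Cox [2] is to minimize
$$E(s^2)=\binom m2^{-1}\sum_{i<j}(X^TX)_{ij}^2$$
over simple designs.

### Previous results

Nguyen [14] and Tang and Wu [18] proved that
$$E(s^2)\ge \frac{N^2(m-N+1)}{(m-1)(N-1)}.$$
Equality means that m = q(N−1) and XXᵀ = q(NI − J), where J is the all-ones matrix. It requires an integer q with 4 | qN. Cheng [5] showed that such designs are equivalent to balanced incomplete block designs on N − 1 points with blocks of size N/2 − 1. Bulutoglu and Cheng [3] asked whether every eligible q occurs, and remarked that this "appears to be very hard".

For other m the bound was improved by Butler, Mead, Eskridge and Gilmour [4], by Bulutoglu and Cheng [3], and by Ryan and Bulutoglu [17]; see also [6]. Optimal designs have come from Hadamard matrices, finite fields and computer searches. Morales and Bulutoglu [13] give a recent account.

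The strongest result I know for arbitrary N is due to Kuperberg, Lovett and Peled [10, Theorem 1.4]. It gives every eligible q with min(m, M−m) ≥ N^c, for an unspecified constant c. Young [19] recently constructed partial Hadamard matrices with n columns and n − O(n^{3/4}) rows for every n divisible by 4. That result does not supply the exact column balance needed here.

### New results

Given N and m, choose an integer ℓ with
$$m+\ell\equiv2\pmod 4,\qquad \delta:=\tfrac12|m-\ell(N-1)|\le N-1 .$$
Then δ is an integer. Let p₀ and p₁ be the least and greatest integers in [0, N/2] that are congruent to δ + 1 modulo 2. Put
$$\Phi(p)=\binom p2+\binom{N-p}2+2p\max(0,\delta+1-p).$$
Put ε = 4 if N ≡ 2 (mod 4) and N/2 − 1 − δ ∈ {2, 6, 10, …}, and put ε = 0 otherwise. Define
$$B(N,m)=\frac{N(m+\ell)^2-(m+\ell^2)N^2+8\big(\min\{\Phi(p_0),\Phi(p_1)\}+\varepsilon\big)}{m(m-1)}.$$

There is an absolute constant C for which the next three theorems hold.

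**Theorem 1.** For every even N and every m with CN ≤ m ≤ M − CN, the minimum of E(s²) over simple N × m designs is exactly B(N, m).

Without ε, this formula is the bound of [3, Theorem 3.1]. In our range, ε accounts for the rounding modulo 64 in [17]. What is new is that the bound is attained.

**Theorem 2.** Suppose 4 | qN and C ≤ q ≤ M/(N−1) − C. Then there is a simple design with XXᵀ = q(NI − J). Equivalently, there is a 2-(N−1, N/2−1, q(N−4)/4) design with q(N−1) distinct blocks.

Thus these block designs exist for all large even N with O(N) blocks, which is within a constant factor of Fisher's inequality.

Let A₂(n, d) be the largest size of a binary code of length n and minimum distance at least d. Plotkin [16] proved that A₂(n, d) ≤ 2⌊d/(2d−n)⌋ for even d with d ≤ n < 2d. Levenshtein [11] proved equality provided that suitable Hadamard matrices exist. De Launey and Gordon [7] studied how close one can get without that assumption.

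**Theorem 3.** If d is even and d ≤ n ≤ 2d − C, then A₂(n, d) = 2⌊d/(2d−n)⌋.

Odd d is covered by the identity A₂(n, d) = A₂(n+1, d+1).

All three theorems follow from one result on Gram matrices. Suppose a ±1 matrix X has m columns, and let σᵢ be the product of the entries of row i. Counting the positions where two rows differ shows that G = XXᵀ satisfies
$$G_{ij}\equiv m-1+\sigma_i\sigma_j\pmod 4. \tag{1}$$

Call a symmetric integer matrix G of order N *admissible of degree m* if its diagonal entries equal m, its row sums are zero, and (1) holds for some σ ∈ {±1}^N. The Gram matrix of a design is admissible. The *deviation* of G is
$$A(G)=G-\tfrac m{N-1}(NI-J),$$
which has zero diagonal.

Write Aᵢ for row i of a matrix A. Call A *K-tame* if:

- every row has total variation $\sum_j|A_{i,j+1}-A_{ij}|\le K$; and
- $\|A_{i+1}-A_i\|_1\le K$ for all but at most K values of i.

**Theorem 4.** For every K there is C(K) with the following property. If G is admissible of order N and degree m ≥ C(K)N, and A(G) is K-tame, then G = XXᵀ for some design X. If also m ≤ M − C(K)N, then X can be chosen simple.

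**Scope.** The case q = 1 of Theorem 2 would be the Hadamard conjecture. Theorem 1 is false at m = M − N/2 for large N (see Section 2), so its upper margin has the right order. The constant C is very large and I have not computed it. The results therefore do not settle the small ratios m/N used in practice. Nor do they control the largest correlation between two columns.

**Method.** We build a design on N rows from one on about N/4 rows, keeping the ratio of columns to rows essentially fixed. The new columns come from conference matrices. They give the target Gram matrix up to a sparse error, and they contain local switches that remove this error exactly. The recursion stops when the number of columns is a large power of the number of rows.

We use two substantial outside results.

- (Paley [15].) For every odd prime p there is a matrix Q of order p + 1, with zero diagonal and all other entries ±1, such that QQᵀ = QᵀQ = pI.
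- (Three almost equal primes; see [12, Theorem 1.1].) Every large odd integer x is a sum of three primes, each equal to (1 + o(1))x/3.

Combining Paley matrices with Goldbach-type results is an idea from [7]. Reserving local trades for a final correction is the absorption idea, familiar in design theory from [8, 9]. The rounding in Section 4 is in the style of Beck and Fiala [1].

## 2. Theorems 1–3 from Theorem 4

Theorem 2 is immediate. When 4 | qN, the matrix q(NI − J) is admissible with constant σ, and its deviation is zero.

**Lemma 5.** For p ≥ 2 and $0\le e\le\binom p2$ there is a graph Γ(p, e) on [p] = {1, …, p} with e edges and the following properties. Its degrees differ by at most one, the vertices of each degree form a cyclic interval, and its adjacency matrix is O(1)-tame.

*Proof.* The case p = 2 is trivial. Otherwise join the vertices at cyclic distance at most j, where j is least such that there are at least e edges. This graph is regular and has fewer than p surplus edges. Delete the surplus from the cycle edges {i, i+1}, taking first the odd i and then the even i, each in increasing order. ∎

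### Proof of Theorem 1

We may assume that N is large, since otherwise the range of m is empty. For an admissible G and i ≠ j, put $w_{ij}=\pm(G_{ij}+\ell)/2$, with one global sign chosen so that $\sum_{j\ne i}w_{ij}=\delta$. Condition (1) says that $w_{ij}$ is an integer, odd within each level set of σ and even between the two level sets. Conversely, every symmetric array w with these row sums and parities gives an admissible G.

Let ‖·‖ be the Frobenius norm. Since G has zero row sums, ‖G + ℓJ‖² = ‖G‖² + ℓ²N². So for G = XXᵀ,
$$m(m-1)E(s^2)=\|G\|^2-mN^2=N(m+\ell)^2-(m+\ell^2)N^2+8\sum_{i<j}w_{ij}^2 .$$

**Lower bound** (after [3, 17]). Call the level sets of σ the *parts*, and let the smaller part have size p. The row sums force p ≡ δ + 1 (mod 2). Clearly
$$\sum_{i<j}w_{ij}^2\ge\binom p2+\binom{N-p}2.$$
We also have w² ≥ 1 + 4(w−1) for odd w, and w² ≥ 2w for even w. Apply these two inequalities to all pairs meeting the smaller part, and use its p row sums. Together the estimates give $\sum_{i<j}w_{ij}^2\ge\Phi(p)$.

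The function Φ is concave for p ≤ δ + 1 and decreasing for δ + 1 ≤ p ≤ N/2. Hence Φ(p) ≥ min{Φ(p₀), Φ(p₁)}.

Note that 2δ ≡ 2 + ℓN (mod 4). So if p is odd, then N ≡ 2 (mod 4) and p₁ = N/2.

Now suppose ε = 4. Then p₁ = N/2 > δ + 1, and every other eligible p has Φ(p) ≥ Φ(p₁) + 4. Suppose p = p₁ and all |wᵢⱼ| ≤ 1. The entries −1 in one part would then form a regular graph of odd degree (N/2 − 1 − δ)/2 on an odd number of vertices, which is impossible. So some entry is larger, at a cost of at least 4. This proves E(s²) ≥ B(N, m).

**Attainment.** Take p ∈ {p₀, p₁} minimizing Φ, and let the parts be intervals of sizes p and N − p. Start with w = 1 within the parts and w = 0 between them. Modify w as follows.

*(a) p = 0, or p = p₁ ≥ δ + 1.* In each nonempty part, of size b say, put −1 on the edges of Γ(b, ⌊bd/2⌋), where d = (b − 1 − δ)/2. If ε = 0, then bd is even and all row sums equal δ. If ε = 4, exactly one vertex in each part has row sum δ + 2. Put w = −2 between these two vertices.

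*(b) p = 1.* Here δ is even and N ≡ 2 (mod 4). Put d = (N − 2 − δ)/2. In the large part, put −1 on a graph from Lemma 5 with δ/2 vertices of degree d + 1 and all other vertices of degree d. The degree sum is congruent to N/2 − 1 modulo 2, so it is even. Put w = 2 between the singleton and the vertices of degree d + 1.

*(c) p = p₁ < δ + 1.* Put κ = (δ + 1 − p)/2, so that 2κ ≤ N − p. On two copies of $\mathbb Z_{N-p}$, join i in the first copy to i+1, …, i+κ in the second.

If p = N/2, put w = 2 on these edges. If p = N/2 − 1, then p is even. Delete vertices 0 and κ of the first copy; their neighbourhoods are disjoint. Put w = 2 on the remaining edges. Then put w = −1 on a perfect matching of the p + 2 − 2κ vertices of the second copy that still have degree κ.

In every case the row sums equal δ and $\sum_{i<j}w_{ij}^2=\Phi(p)+\varepsilon$. The matrix w is a sum of boundedly many matrices with bounded entries, each of one of three kinds:

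- a constant block indexed by two intervals;
- a block containing a circulant band, with at most two rows or columns deleted;
- a matrix with boundedly many nonzero entries per row.

So w is O(1)-tame. Since |m/(N−1) − ℓ| ≤ 2, the deviation A(G) is also O(1)-tame. Theorem 4 gives the design. ∎

*Remark.* We have ‖G‖² = ‖A(G)‖² + m²N²/(N−1). By the construction above, a design attaining B(N, m) therefore has ‖A(G)‖² = O(N²). If it is simple and m = M − N/2, the unused classes form a design Y with N/2 columns and deviation −A(G). Then
$$N^3/2\le\|Y^TY\|^2=\frac{N^4}{4(N-1)}+O(N^2),$$
which is false for large N.

### Proof of Theorem 3

Put q = 2d − n, N = 2⌊d/q⌋ and e = d − qN/2 ≥ 0. Then n = q(N−1) + 2e. Let W be the adjacency matrix of a multigraph on [N] with ⌊Ne/4⌋ edges, formed from copies of the complete graph and one graph from Lemma 5. Put
$$G=2dI-qJ-4W.$$
Its diagonal entries equal n, and all its entries are congruent to n modulo 4. Row i has sum 2e − 4 deg(i).

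If e is even, every degree is e/2, so G is admissible of degree n.

If e is odd, then N/2 is odd and the degree sum is Ne/2 − 1. The degrees are (e ± 1)/2. Hence the vector of row sums of G is 2x, where x is a sign vector with sum 2 and at most two sign changes. Then G − xxᵀ is admissible of degree n − 1, with σ = x.

In both cases the deviation is O(1)-tame and the degree is at least q(N−1) − 1. So Theorem 4 applies once q exceeds an absolute constant. After appending the column x if e is odd, we have an N × n sign matrix with Gram matrix G. Distinct rows have inner product at most −q, hence Hamming distance at least d. This matches Plotkin's bound. ∎

The rest of the paper proves Theorem 4.

## 3. Switches

The recursion carries some auxiliary rows. Let F be a finite set and put V = [N] ⊔ F. From now on a *column* is a vector in {±1}^V whose restriction to [N] is balanced. Its class is the class of that restriction. The Gram matrix of a family of columns z is Σzzᵀ.

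Let G have order N and constant diagonal m, and put Ĝ = G ⊕ mI_F. Call G *realizable* if, for every set Z of at most six classes, there are m columns in distinct classes outside Z whose Gram matrix is Ĝ.

Fix distinct α, β, γ ∈ [N], and write eᵢ for the unit vectors. A *switch* is a pair (u, v) or (u, −v), where (u, v) is one of the following:

1. $(e_f+e_\beta-e_\alpha,\ e_{f'})$, with f < f′ in F;
2. $(e_a-e_\alpha,\ e_f)$, with a ∈ [N]∖{α} and f ∈ F;
3. $(e_a-e_\alpha,\ e_b-e_\beta)$, with a < b in [N]∖{α, β};
4. $(e_a-e_\gamma,\ e_\alpha-e_\beta)$, with a ∈ [N]∖{α, β, γ}.

The *matrix* of a switch (u, v) is uvᵀ + vuᵀ. Its *support* is the union of the disjoint supports of u and v. The support always meets [N], and it contains at most two points of [N]∖{α, β, γ}.

Let z vanish on the support, equal ±1 elsewhere, and have zero sum over [N]. The four vectors z ± u ± v are columns, and we call them a *quadruple* for the switch. To *perform* the switch is to replace the two columns z ± (u − v) by the two columns z ± (u + v). This adds 4(uvᵀ + vuᵀ) to the Gram matrix.

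**Lemma 6.** Let E be a real symmetric matrix on V with zero diagonal and $\sum_{j\in[N]}E_{ij}=0$ for all i ∈ V. Put ρᵢ = ‖Eᵢ‖₁ and ρ = Σρᵢ. Then E is a nonnegative combination of switch matrices with total coefficient at most 2ρ. For each a ∈ [N]∖{α, β, γ}, the switches whose support contains a have total coefficient at most 2ρₐ. If E is integral, so are the coefficients.

*Proof.* We subtract multiples of switch matrices in the order of their types.

Type 1 clears the entries (f, f′). Type 2 then clears the entries (a, f) with a ≠ α, and the row sums force the entries (α, f) to vanish. Type 3 clears the entries (a, b) with a, b ∉ {α, β}. Type 4 clears the entries (a, α) with a ∉ {α, β, γ}, and the row sums force the entries (a, β) to vanish. What remains is supported on {α, β, γ} and has zero diagonal and zero row sums, so it is zero.

Types 1–3 use total coefficient at most ρ/2 for the original entries. They use at most ρ/2 more for the changes that type 1 makes at the entries (β, f). The type 4 coefficient at a is at most ρₐ. Both bounds follow. ∎

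## 4. The base case

The following proposition covers the polynomial range, as [10] does for block designs. We need a version with a prescribed Gram matrix and auxiliary rows, and we prove it directly.

**Proposition 7.** Fix F and let N be large in terms of |F|. Let G be admissible of degree m, with all entries divisible by 4 and all entries of A(G) at most N in absolute value. If N¹⁰ ≤ m ≤ M/2, then G is realizable.

*Proof.* Implied constants depend on |F|. Each class contains O(1) columns. Each switch has at least $\binom{N-4}{(N-4)/2}\ge M/8$ quadruples, and a column lies in at most one of them.

**Reserved columns.** Greedily choose the following objects so that different objects use disjoint sets of classes, all outside Z:

- N⁵ quadruples for each of the O(N²) switches;
- for each a < N, a pair of columns differing exactly at a and a + 1;
- for each f ∈ F, a pair of columns differing exactly at f.

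This is possible because each object has exponentially many choices. Select the two columns z ± (u − v) from each quadruple, and one column from each pair. This selects m₀ = O(N⁷) columns, with Gram matrix P₀. Let U be the set of reserved or forbidden classes, so that |U| = O(N⁷).

**A fractional solution.** Give each class outside U the weight
$$\theta=\frac{m-m_0}{M-|U|}\in\Big[\frac m{2M},\frac23\Big],$$
shared equally among its columns. The average of zzᵀ over all columns is $\frac1{N-1}(NI-J)\oplus I_F$. So the weighted Gram matrix differs from Ĝ − P₀ by O(N⁷) in each entry.

By Lemma 6, the required correction is a combination of switch matrices with total coefficient O(N⁹). Spread each coefficient evenly over the quadruples for its switch that avoid U. There are at least M/9 of these. In each of them, move the appropriate weight from z ± (u − v) to z ± (u + v).

Each column's weight changes by O(N⁹/M) = o(θ). Thus the weights stay nonnegative, each class has total weight at most 1, and the weighted Gram matrix is now exactly Ĝ − P₀.

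**Rounding.** The weightings with these three properties form a polytope. It is a product of simplices, one for each class outside U, cut by at most |V|² linear equations. A vertex of this polytope lies in a face of the product of dimension at most |V|². So at a vertex, all but at most |V|² classes carry either no weight or a single column of weight 1.

By the diagonal equations, the exceptional classes have integer total weight j. Replace their weights by one column from each of j of these classes. Together with the selected reserved columns, we now have m columns in distinct classes outside Z. Their Gram matrix is within O(N²) of Ĝ in each entry.

**Parity.** Since m is even, an even number of the rows in [N] have product −1. By changing which column is selected from some of the reserved pairs, we can therefore make every row in V have product +1. This changes each Gram entry by O(N). By (1), the new Gram matrix P has all entries divisible by 4.

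**Exact correction.** By Lemma 6, (Ĝ − P)/4 is a sum of O(N⁴) switch matrices. Perform these switches on distinct reserved quadruples. The classes remain distinct and outside Z. ∎

## 5. The recursion

Fix an integer K ≥ 2. Put
$$r_0=3K+24,\qquad L=(r_0+3)K,\qquad |F|=2r_0,$$
and split F into r₀ pairs. In this section implied constants depend only on K.

### 5.1 A random column

Let r be a multiple of 6 with 6 ≤ r < r₀, and put k = r/3. Suppose [N] is divided into *cells* of size four and a set R of size r, and R is split into pairs. Given k cells, called *active*, define a random column x as follows.

- The pairs of R and F are independent, and each of their entries is a uniform sign. The two entries of a pair are equal with probability 2/3 in R, and with probability 1/3 in F.
- Let s be the sum of the entries on R. The 4k entries in the active cells are uniform among the sign vectors with sum −s.
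- Each inactive cell independently receives one of its six balanced patterns, uniformly at random.

The second step is possible because s is even and |s| ≤ r ≤ 4k. Every column that is balanced on each inactive cell has positive probability.

We have 𝔼s² = 4r/3 = 4k, and 𝔼[sxⱼ] = 4/3 for j ∈ R. By symmetry among the active entries, the off-diagonal second moments are as follows.

| Positions i ≠ j | 𝔼[xᵢxⱼ] |
|---|---|
| in the same inactive cell | −1/3 |
| one in an active cell, one in R | −1/r |
| a pair of R | 1/3 |
| a pair of F | −1/3 |
| all others | 0 |

In particular, two active entries have moment (𝔼s² − 4k)/(4k(4k−1)) = 0. This is the reason for taking k = r/3.

Let h₁ be a common denominator, over all the possible r, for the probabilities of the patterns on R, F and the active cells. Put
$$h=6^{20r_0}h_1,\qquad H=8h.$$
These numbers depend only on K.

### 5.2 The inductive statement

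Fix a real number q > 0. A *template* of order N is a real symmetric matrix A with zero diagonal and Aᵢⱼ − q ∈ 4ℤ for i ≠ j, together with a partition of [N] into at most K intervals, such that:

- **(T1)** every row has total variation at most K;
- **(T2)** ‖Aᵢ − Aⱼ‖₁ ≤ K|i − j| + 2K whenever i and j lie in the same interval;
- **(T3)** every row sum has absolute value at most L.

The zero diagonal and (T1) give |Aᵢⱼ| ≤ K.

Call G *q-good* if it is admissible of degree m, all its entries are divisible by 4, |m − q(N−1)| ≤ H, and some template A satisfies
$$\sum_{j\ne i}|G_{ij}+q-A_{ij}|\le 20(H+L)\qquad\text{for all }i. \tag{2}$$

**Proposition 8.** There are N₀ and q₀, depending only on K, with the following property. For q ≥ q₀, every q-good matrix of even order N ≥ N₀ and degree m ≤ M_N/2 is realizable.

*Proof.* The deviation of a q-good matrix has entries O(1). Choose N₀ so that Proposition 7 handles the case m ≥ N¹⁰. We use induction on N with q fixed.

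Assume m < N¹⁰. Then N¹⁰ > q₀ − H. So by taking q₀ large, we may assume that both q and N exceed any given function of K. Fix a forbidden set Z of at most six classes.

**Step 1: a smaller good matrix.**

Choose r with 3K ≤ r < r₀, r ≡ 0 (mod 6) and r ≡ N (mod 8). Put n = (N − r)/4, which is even, and put k = r/3.

Cut an initial segment of each template interval into cells of four consecutive indices, using n cells in total. This is possible because using as many cells as possible would leave at most 3K ≤ r indices. Let R be the set of the r remaining indices. Split R into pairs, and choose α, β, γ in R.

Number the cells in order, let π(a) be the first index of cell a, and put $A'_{ab}=A_{\pi(a)\pi(b)}$. For any vector ξ of total variation at most D,
$$\sum_a\ \sum_{j\in\text{cell }a}|\xi_j-\xi_{\pi(a)}|\le 3D. \tag{3}$$

We claim that A′, with the induced intervals, is a template of order n. Property (T1) passes to subsequences. For (T2), take cells a and b in one interval, and apply (3) to the difference of rows π(a) and π(b). This gives
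$$4\|A'_a-A'_b\|_1\le\|A_{\pi(a)}-A_{\pi(b)}\|_1+6K\le4K|a-b|+8K .$$
For (T3), inequality (3) bounds each row sum of A′ by (L + 3K + rK)/4 ≤ L in absolute value.

Choose m′ ≡ m (mod H) with |m′ − q(n−1)| ≤ H. Let G″ have diagonal entries m′ and off-diagonal entries $A'_{ab}-q$. All its entries are divisible by 4. Write its row sums as 4dₐ. Then |dₐ| ≤ H + L, and Σdₐ is even because n is even.

A loopless multigraph with prescribed degrees exists whenever their sum is even and no degree exceeds the sum of the others. Take one with degrees dₐ + 2(H+L). From its adjacency matrix subtract 2(H+L) times that of a perfect matching. The resulting matrix W has row sums dₐ, and its rows have ℓ₁-norm at most 5(H+L).

Thus G′ = G″ − 4W is q-good with template A′. Also n ≥ N₀ and m′ < N¹⁰ ≤ Mₙ/2. By induction, G′ is realizable.

**Step 2: the old columns.**

Each class in Z that is constant on every cell determines, up to sign, a vector on [n]. Realize G′ while avoiding those of these vectors that are balanced. Let the rows of this realization be X₁, …, Xₙ and the auxiliary rows $f_1,\dots,f_{2r_0}$. Define m′ columns on V as follows:

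- all four rows of cell a receive Xₐ;
- the j-th pair of F receives $(f_j,f_j)$;
- the j-th pair of R receives $(f_{r_0+j},-f_{r_0+j})$.

These *old columns* are balanced on [N] and lie in distinct classes outside Z.

**Step 3: the new columns.**

We need t = m − m′ = q(3n + r) + O(1) further columns. They will form T = t/(4h) *groups* of 4h columns each. Since H divides t, the number T is even.

Write kT = Λn + b with 0 ≤ b < n. A *schedule* is a sequence of kT cells such that:

- it consists of 1, …, b followed by Λ permutations of the cells;
- any ⌊n/10⌋ consecutive terms are distinct.

The cyclic sequence 1, 2, …, n, 1, 2, … is an example. Given a schedule, the active cells of group g are its terms in positions k(g−1)+1, …, kg. Let $\Sigma_g=\mathbb E[xx^T]$ for the random column of §5.1 with these active cells. We now construct t columns whose Gram matrix is exactly
$$4h\sum_{g=1}^T\Sigma_g. \tag{4}$$

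Put ν₀ = n/(20k). Since T is even and T/ν₀ is large, T is a sum of even integers in [4ν₀, 5ν₀]. Apply the three-primes theorem to each summand minus 3. This writes T as a sum of numbers ν ∈ [ν₀, 2ν₀], each of which is one more than an odd prime. Divide the groups into consecutive *batches* of these sizes.

Fix a batch of size ν. Index a Paley matrix Q of order ν by the groups in the batch. Since kν ≤ n/10, these groups have disjoint sets of active cells. Since (k+1)ν ≤ n ≤ 20kν, we can partition all the cells into sets $S_g$, one for each group g of the batch, such that $S_g$ contains the active cells of g and $k+1\le|S_g|\le20k$.

For each g in the batch we make two lists. Their vectors are extended by zero to V.

*The filler list* $D_g(1),\dots,D_g(h)$ contains equally often every sign pattern on $S_g$ that is balanced on each cell. Its order is chosen in Step 6.

*The local list* consists of 2h sign patterns on the rows of $S_g$, R and F. Their frequencies are exactly the probabilities for the random column of group g. Arrange this list in pairs $(y_{g,l},y'_{g,l})$, 1 ≤ l ≤ h, so that the two members of a pair are neither equal nor opposite on [N].

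The choice of h makes both lists possible. For the pairing, note that $S_g$ contains an inactive cell. So any one pattern on [N], taken up to sign, accounts for at most a third of the local list. The pairing therefore exists, even if one valid pair is prescribed in advance.

Put
$$\phi_{g,l}=\sum_{i\text{ in the batch}}Q_{ig}D_i(l).$$
This vector vanishes precisely on the rows of $S_g$, R and F. The 4h columns of group g are
$$\phi_{g,l}\pm y_{g,l},\qquad \phi_{g,l}\pm y'_{g,l}\qquad(1\le l\le h). \tag{5}$$

In their Gram matrix, the cross terms between φ and the local vectors cancel. The local vectors of group g contribute 4h times the restriction of $\Sigma_g$ to the rows and columns of $S_g$, R and F. Since QQᵀ = (ν−1)I, the vectors φ of the whole batch contribute
$$4\sum_{g,l}\phi_{g,l}\phi_{g,l}^T=4(\nu-1)\sum_{i,l}D_i(l)D_i(l)^T .$$
This is block diagonal, with block 4h(ν−1)·(4I − J)/3 on each cell. Each cell lies outside $S_g$ for exactly ν − 1 groups g of the batch, and it is inactive in those groups. So this contribution is exactly the remaining part of $4h\sum_g\Sigma_g$ for the batch. Summing over batches proves (4).

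**Step 4: the error is sparse.**

Let P be the Gram matrix of all m old and new columns, and put η = 1 + q/n. Let tₐ be 4h times the number of occurrences of cell a in the schedule. This number is the same for every schedule, and
$$t_a=tk/n+O(1)=qr+O(\eta).$$
Step 2, equation (4) and the table in §5.1 give the off-diagonal entries of P.

| Positions i ≠ j | Pᵢⱼ |
|---|---|
| in different cells a and b | $G'_{ab}$ |
| in the same cell a | m′ − (t − tₐ)/3 = −q + O(η) |
| one in cell a, one in R | −tₐ/r = −q + O(η) |
| a pair of R | −m′ + t/3 = O(q) |
| a pair of F | m′ − t/3 = O(q) |
| all others | 0 |

In particular, *P does not depend on the schedule or on any other choice made in Step 3*.

Each $h\Sigma_g$ is integral, so all entries of P are divisible by 4. Hence E = (Ĝ − P)/4 is an integer matrix satisfying the hypotheses of Lemma 6.

Let i lie in cell a, and let j lie in a different cell b. Then
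$$G_{ij}-G'_{ab}=(G_{ij}+q-A_{ij})+(A_{ij}-A_{\pi(a)j})+(A_{\pi(a)j}-A'_{ab})+(A'_{ab}-q-G'_{ab}).$$
Sum the absolute values over all such j. The four terms each contribute O(1), by (2) for G, by (T2), by (3), and by (2) for G′, respectively.

We also have Gᵢⱼ = −q + O(1) for all i ≠ j in [N]. The table now shows that ρᵢ = O(η) for every row i in a cell. Since q ≤ nη, each of the O(1) rows in R ∪ F has ρᵢ = O(nη).

By Lemma 6, E is a sum of O(nη) switch matrices. The support of each switch meets at most two cells, and each cell is met by O(η) of the switches.

**Step 5: removing the error.**

Colour these switches, counted with multiplicity, so that switches of one colour meet disjoint sets of cells and no colour is used more than n/(10k) times. A greedy colouring needs O(η) colours. Indeed, each switch conflicts with O(η) others, and only O(η) colours can be full.

On the other hand, Λ ≥ q/h. Since η = 1 + q/n and both q and n are large, Λ colours suffice. Assign one colour to each permutation in the schedule.

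Choose the permutations in order. Fill the first ⌊n/10⌋ positions of the current permutation with cells that are not among the preceding ⌊n/10⌋ terms of the schedule and are not met by any switch of the current colour. At most n/5 cells are excluded, so this is possible.

The remaining positions of the permutation contain the positions of at least 0.9n/k − 2 whole groups. Give each switch of the current colour its own such group, and put the cells that it meets into positions of that group. This is possible because k ≥ 2. Complete the permutation arbitrarily.

The result is a schedule in which every switch has its own group, and its support lies in R, F and the active cells of that group.

Consider a switch (u, v) with group g. Choose z on the rows of $S_g$, R and F as follows: it vanishes on the support of the switch, is ±1 elsewhere, is balanced on each inactive cell, and has zero sum over [N]. Both z + (u − v) and z − (u − v) have positive probability, so both occur in the local list. They are neither equal nor opposite on [N]. Prescribe them as the pair $(y_{g,1},y'_{g,1})$.

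The columns (5) then include $(\phi_{g,1}+z)\pm(u-v)$. Perform the switch on these two columns. When this has been done for all the switches, the Gram matrix is P + 4E = Ĝ.

**Step 6: making the classes distinct.**

Order all the filler lists uniformly and independently at random. This does not affect the Gram matrix. The switches do not change the φ-part of any column. There are three kinds of comparison to make.

*The same g and l.* The four columns agree on the nonempty support of $\phi_{g,l}$, so no two are opposite on [N]. Their local parts are distinct on [N] by the choice of pairing. After a switch the local parts are z ± (u + v) and −z ± (u − v). These are still distinct on [N], because the support of the switch meets [N] and z is nonzero on an inactive cell.

*The same batch and the same l, with g ≠ g′.* Columns g and g′ of Q are orthogonal. So the two design columns agree on some $S_i$ and are opposite on another. Their classes differ.

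*All other comparisons involving a new column.* First compare indices l ≠ l′ in groups g and g′ of one batch, possibly with g = g′. Equality of classes requires $D_i(l)=\pm D_i(l')$ for every i ≠ g, g′ in the batch. These events are independent, and each has probability at most 1/3.

Next compare a column of group g with an old column, a member of Z, or a column from another batch. Condition on that other vector. Equality of classes prescribes $D_i(l)$ up to sign for every i ≠ g in the batch. Again the events are independent, each with probability at most 1/3.

So each comparison of the third kind fails with probability at most $3^{-(\nu_0-2)}$. There are O(m²) = O(N²⁰) comparisons, and ν₀ is at least a constant multiple of N. Hence some ordering makes all the classes distinct and outside Z. Thus G is realizable. ∎

## 6. Proof of Theorem 4

**Removing a few columns.** Let G be admissible of degree m, with sign vector σ. Summing (1) over j shows that the number of entries −1 in σ is congruent to mN/2 modulo 2.

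Take s ≥ 2 with s ≡ m (mod 4), and take any balanced vectors $x_1,\dots,x_{s-2}$. The entrywise product $\tau=\sigma x_1\cdots x_{s-2}$ has an even number of entries −1. So we can choose $x_{s-1}$ balanced on each level set of τ. Put $x_s=\tau x_{s-1}$, which is also balanced.

These s vectors have entrywise product σ. By (1),
$$G^*=G-\sum_{i=1}^s x_ix_i^T$$
has all entries divisible by 4. It is admissible of degree m − s.

**The simple case.** Suppose C(K)N ≤ m ≤ M − C(K)N. Taking C(K) large forces N to be large.

One representative from each class gives a design with Gram matrix $G_{\rm all}=\frac M{N-1}(NI-J)$. The matrix $G_{\rm all}-G$ is admissible of degree M − m, with sign vector the entrywise product of the two sign vectors. Its deviation is −A(G). If it is the Gram matrix of a simple design, then the unused classes give a simple design for G. So we may assume m ≤ M/2.

By (1) and the bounded variation of the first row of A(G), the vector σ has O(K) sign changes. Apply the removal above with 3 ≤ s ≤ 6, making the following choices.

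Choose $x_1,\dots,x_{s-2}$ in distinct classes, each with an interval as its positive set, and so that τ is not constant. Choose $x_{s-1}$ so that its positive entries are consecutive within each level set of τ. At least N/4 classes are available for $x_{s-1}$, so both $x_{s-1}$ and $x_s$ can avoid the earlier classes. Their own classes differ because τ is not constant.

Each xᵢ has O(K) sign changes. Hence A(G*) is K₁-tame for some positive integer K₁ depending only on K. Put q = (m − s)/(N − 1), and cut [N] at the exceptional indices in the definition of tameness. Then A(G*) is a template with parameter K₁ + 1, and G* is q-good, with the left side of (2) equal to zero.

If C(K) is large enough, Proposition 8 realizes G* while avoiding the classes of x₁, …, xₛ. Discard the auxiliary rows and append these s columns. This gives a simple design with Gram matrix G.

**Repeated columns allowed.** Let C₁ be a positive integer that works as the constant in the simple case.

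First suppose M ≥ 6C₁N. Subtract copies of G₀ = 4C₁(NI − J) from G until the degree lies in [C₁N, 5C₁N]. This preserves admissibility and the deviation. The simple case applies to the remainder and to G₀, and we concatenate the resulting designs.

Only finitely many N remain, and N = 2 is trivial. For each other such N, apply the removal with s ≡ m (mod 8M) and 2 ≤ s ≤ 8M + 1. Then G* has degree 8Mj for some integer j.

Take each of the 2M balanced vectors 4j times. The Gram matrix of this design is G* − A(G*), and its entries are divisible by 4. By Lemma 6 with F empty, A(G*)/4 is a sum of switch matrices whose number is bounded in terms of N and K. If j is large, each switch can be performed on its own pair of columns. Increasing C(K) ensures this for all the remaining N. Appending x₁, …, xₛ completes the proof. ∎
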